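\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Biquadratic Nontwist Map: an exact description of shearless bifurcations near the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nontwist maps may have several shearless curves, and the way these curves appear and merge is known mostly from numerical experiments. In this work, we count the shearless curves of the Biquadratic Nontwist Map in two limits where it approaches a Hamiltonian flow, for any strength of the perturbation in that flow. Away from reconnections, the first flow has exactly three shearless curves, which may be graphs, meanders or contractible loops, and we obtain its complete bifurcation diagram. The second flow describes a pair of twin island chains. We prove that their collision creates exactly two new shearless curves, which merge with the original one in a single pitchfork located by the zero of a hypergeometric function. A KAM argument carries both counts to the map, away from separatrices and outside a very small set of parameters. In particular, the map can have nine shearless curves at once.
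\end{abstract}

\section{Introduction}

In an area-preserving nontwist map, the rotation number is not a monotonic function of the action. The invariant curves on which it is extremal, called shearless, are robust barriers to transport in plasmas and fluids \cite{diego1996}. Around them, island chains come in twin pairs, which reconnect, give rise to meanders and finally collide \cite{howard1984,weele1988,simo1998}. Reconnection for twist functions of degree three and four was studied in Ref.~\cite{howard1995}.

The Biquadratic Nontwist Map (BNM) was introduced by Grime \textit{et al.} \cite{grime2023} as a model for shearless bifurcations, in which the number of shearless curves changes. They identified three shearless curves in the integrable limit, computed two reconnection thresholds from an approximating Hamiltonian, and observed numerically that shearless curves emerge near twin island chains. The breakup of these curves was investigated in Ref.~\cite{grime2023b}. These works leave open how many shearless curves exist once the perturbation has rearranged the phase space.

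The same question arises in the standard nontwist map. Wurm \textit{et al.} \cite{wurm2005} found numerically that, after the collision of odd-period chains, the rotation number profile has three extrema instead of one (see also \cite{fuchss2006}). Near the period-one collision, the boundary of this regime appeared to be a curve in parameter space, which they located numerically. Dullin and Ivanov \cite{dullin2005} showed that a saddle-center bifurcation creates a twistless torus. Their analysis is local, so it does not give the total number of such tori or their later fate.

On the rigorous side, KAM theory continues a given shearless curve under small perturbations \cite{delshams2000,gonzalez2014} and yields meanders \cite{simo1998,li2026}. Counting shearless curves is a different problem. For a flow, it amounts to counting the critical points of a period function. Monotonicity and uniqueness criteria are known near the centers of separable Hamiltonians \cite{schaaf1985,villadelprat2020}, and Li and Lu \cite{li2008} treated quintic potentials with real critical points. The nontwist flows considered here have meandering orbits, and their periods are hyperelliptic integrals of genus two and higher.

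In this work, we solve the counting problem for the two flows that approximate the BNM near its fixed points. For a twist function of any degree with real simple zeros, there is exactly one shearless curve between adjacent separatrices, and no other (Theorem~\ref{th:real}). This gives the full bifurcation diagram of the first flow (Theorem~\ref{th:bnm}). New shearless curves require a collision of fixed points, and we determine all that follows the collision (Theorem~\ref{th:pitch}). Finally, we show that the counts hold for the map itself (Theorem~\ref{th:map}).

The two flows are derived in Sec.~2. Section~3 deals with real zeros and reconnections, and Sec.~4 with the creation of shearless curves and the results for the map. We conclude in Sec.~5. The longer proofs are in the appendices.

\section{Derivation of the limit flows}

The BNM acts on the cylinder, with $x$ taken mod 1, by
\begin{equation}\label{eq:bnm}
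y_{n+1}=y_n-b\sin(2\pi x_n),\qquad x_{n+1}=x_n+\omega(y_{n+1}),\qquad \omega(y)=a(1-y^2)(1-\epsilon y^2),
\end{equation}
with $a,b>0$. For $\epsilon=0$ it is the standard nontwist map. Rescaling $y$ and $b$ by $\sqrt\epsilon$ exchanges $\epsilon$ and $1/\epsilon$, so we take $\epsilon\le1$.

In both limits below, the map takes the form
\begin{equation}\label{eq:family}
M_t:\qquad y_{n+1}=y_n-2\pi\kappa\,t^k\sin(2\pi x_n),\qquad x_{n+1}=x_n+t^kP_t'(y_{n+1}),
\end{equation}
where $t$ is small, $\kappa>0$ is fixed and $P_t(y)$ is a polynomial in $y$ and $t$. To leading order, $M_t$ is the time-$t^k$ flow of
\begin{equation}\label{eq:H}
H(x,y)=P(y)-\kappa\cos(2\pi x),\qquad P=P_0 .
\end{equation}

The \emph{first limit} is $a\to0$ with $b/a$ fixed. Here $t=a$, $k=1$ and
\begin{equation}\label{eq:quintic}
P(y)=y-\frac{1+\epsilon}{3}y^3+\frac{\epsilon}{5}y^5,\qquad \kappa=\frac{b}{2\pi a}.
\end{equation}
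Up to a constant factor, this is the Hamiltonian of Ref.~\cite{grime2023}.

The \emph{second limit} is $b\to0$ near a value $a=a_0$ at which an extremum $y_s$ of $\omega$ has rotation number $j=\pm1$. Writing $\omega_2=|\omega''(y_s)|/2$ at $a=a_0$, the possibilities are
\begin{subequations}\label{eq:resonances}
\begin{align}
&y_s=0, && j=1, && a_0=1, && \omega_2=1+\epsilon,\\
&y_s=\pm\sqrt{\tfrac{1+\epsilon}{2\epsilon}}, && j=-1, && a_0=\tfrac{4\epsilon}{(1-\epsilon)^2}, && \omega_2=2a_0(1+\epsilon),
\end{align}
\end{subequations}
with $0<\epsilon<1$ in the second case. Setting $b=t^3$, $a=a_0(1-\nu t^2)$ and $y=y_s+tY$, we find $\omega-j=-jt^2(\omega_2Y^2+\nu)+O(t^3)$. This gives Eq.~\eqref{eq:family} in the variables $(x,Y)$, with $k=2$. After dividing $H$ by $\omega_2$ and, if necessary, reversing $Y$, we obtain the usual cubic normal form \cite{howard1984,simo1998}
\begin{equation}\label{eq:cubic}
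P(Y)=\frac{Y^3}{3}+\mu Y,\qquad \mu=\frac{\nu}{\omega_2},\qquad \kappa=\frac1{2\pi\omega_2}.
\end{equation}
Up to scaling, it depends on the single parameter
\begin{equation}\label{eq:chi}
\chi=\frac{4\mu^3}{9\kappa^2}=\frac{16\pi^2}{9\,\omega_2}\,\frac{(1-a/a_0)^3}{b^2}.
\end{equation}

A closed orbit of \eqref{eq:H} with energy $h$ projects onto the closure of a component $J$ of the set $\{y:|P(y)-h|<\kappa\}$. It crosses each height in $J$ twice, so its period is
\begin{equation}\label{eq:T}
T(h)=\frac1\pi\int_J\frac{dy}{\sqrt{\kappa^2-(P(y)-h)^2}} .
\end{equation}
The closed orbits fill open annuli, on each of which $T$ is analytic. An orbit is \emph{shearless} if $T'(h)=0$, and it is \emph{nondegenerate} if, in addition, $T''(h)\ne0$.

For a map $M$, consider an invariant circle with a $C^1$ parametrization $K$ such that $M(K(\theta))=K(\theta+\alpha)$, with $\alpha$ irrational. We call it a \emph{shearless curve} if it has a continuous transverse vector field $Z$ with $DM\,Z(\theta)=Z(\theta+\alpha)$. For an analytic curve with Diophantine $\alpha$, this means that the first twist coefficient of the Birkhoff normal form vanishes.

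\section{Some results concerning twist functions with real zeros}

\subsection{Number of shearless orbits}

Each simple real zero $y_i$ of $P'$ gives one center and one saddle of $H$. The energy of the saddle is
\begin{equation}\label{eq:saddle}
h_i=P(y_i)-\kappa\ \text{ at a maximum of }P,\qquad h_i=P(y_i)+\kappa\ \text{ at a minimum of }P.
\end{equation}
By a \emph{separatrix} we mean a connected component of a level set of $H$ that contains a saddle. Reconnection occurs when one separatrix contains more than one saddle.

\begin{theorem}\label{th:real}
Let $P'$ have degree $n\ge1$ and only real simple zeros, and let $\kappa>0$. Then $T''>0$ on every annulus. An annulus bounded by separatrices at both ends contains exactly one shearless orbit, and the other annuli contain none. The total number of shearless orbits is the number of separatrices minus one. In the absence of reconnection it is $n-1$.
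\end{theorem}

The proof, in Appendix~\ref{app:real}, writes the period as a sum of contributions from the neighboring saddles, each of them completely monotone in $|h-h_i|$. It also covers the cases $\epsilon=1$ in \eqref{eq:quintic} and $\mu=0$ in \eqref{eq:cubic}, where $P'$ has double zeros. In those cases there is one nondegenerate shearless orbit between any two consecutive singular levels, and no other.

As a consequence, shearless orbits cannot be created in pairs while the zeros are real, however large $\kappa$ is. Their number changes only at reconnections, and it is restored immediately afterwards.

\subsection{Separatrix reconnection}

Consider now the quintic \eqref{eq:quintic} with $0<\epsilon<1$. Its critical points $y_1<y_2<y_3<y_4$ are $-\epsilon^{-1/2},-1,1,\epsilon^{-1/2}$. The critical values are $-B,-A,A,B$, where
\begin{equation}
A=\frac{2(5-\epsilon)}{15},\qquad B=\frac{2(5\epsilon-1)}{15\,\epsilon^{3/2}}<A .
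\end{equation}
With $s=\epsilon^{-1/2}$, we have $A+B=-\tfrac{2}{15}s^{-2}(s+1)^3(s^2-3s+1)$. So $A+B$ has the sign of $\epsilon-\epsilon_c$, where
\begin{equation}
\epsilon_c=\frac{7-3\sqrt5}{2}\approx0.146 .
\end{equation}
We define three thresholds,
\begin{equation}
b_1=2\pi aA,\qquad b_2=\pi a(A-B),\qquad b_3=-2\pi aB=\frac{4\pi a(1-5\epsilon)}{15\,\epsilon^{3/2}} .
\end{equation}
The first two are those of Ref.~\cite{grime2023}. The diagram also involves $b_3$, which exceeds $b_1$ exactly when $\epsilon<\epsilon_c$, and the line $\epsilon=\epsilon_c$.

\begin{theorem}\label{th:bnm}
For $0<\epsilon<1$, the shearless orbits of the flow \eqref{eq:H}, \eqref{eq:quintic} are a central orbit and a symmetric outer pair, with the following exceptions.
\begin{itemize}
\item The central orbit is absent if $b=b_1$, or if $\epsilon<\epsilon_c$ and $b=b_3$.
\item The outer pair is absent if $b=b_2$, or if $\epsilon=\epsilon_c$ and $b>b_2$.
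\end{itemize}
All these orbits are nondegenerate, and their types are given in Table~\ref{tab}. The central one is the component of $H=0$ through $(1/4,0)$.
\end{theorem}

\begin{table}[htb]
\centering\small
\begin{tabular}{lllll}
\hline
 & $S$ & Energies & Parameters & Type\\
\hline
central & $\emptyset$, $J\subset(y_2,y_3)$ & $|h|<A-\kappa$ & $b<b_1$ & graph\\
 & $\{y_2,y_3\}$ & $|h|<\min(\kappa-A,-B-\kappa)$ & $b_1<b<b_3$ & meander\\
 & $\{y_1,y_2,y_3,y_4\}$ & $|h|<\min(\kappa-A,\kappa+B)$ & $b>\max(b_1,b_3)$ & meander\\
\hline
outer & $\emptyset$, $J\subset(y_1,y_2)$ & $\kappa-A<h<-B-\kappa$ & $b<b_2$ & graph\\
 & $\{y_1,y_2\}$ & $-B-\kappa<h<-|A-\kappa|$ & $b>b_2$, $\epsilon>\epsilon_c$ & meander\\
 & $\{y_1,y_2,y_3\}$ & $|B+\kappa|<h<\kappa-A$ & $b>b_2$, $\epsilon<\epsilon_c$ & contractible\\
\hline
\end{tabular}
\caption{Annuli bounded by separatrices at both ends. $S$ is the set of critical points of $P$ in $J$. Each outer annulus has a mirror image.}
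\label{tab}
\end{table}

\begin{proof}
The set $S$ of critical points in $J$ consists of consecutive points and is constant along an annulus. If $S$ has one element, the annulus ends at a center. If $S$ is empty and $J$ lies outside $[y_1,y_4]$, the annulus is unbounded.

In the remaining cases, the admissible energies are determined by two requirements. The maxima in $S$ must have $h>h_i$ and the minima in $S$ must have $h<h_i$. The critical points adjacent to $J$ must satisfy the opposite inequalities. Here
\[
h_1=-B-\kappa,\qquad h_2=\kappa-A,\qquad h_3=A-\kappa,\qquad h_4=B+\kappa .
\]
This gives the third column of the table, and the fourth column says when the interval is nonempty. Each of these annuli contains one shearless orbit, by Theorem~\ref{th:real}.

If $S$ has an odd number of elements, $P-h$ takes the same value at both ends of $J$ and the orbit is contractible. Otherwise it goes around the cylinder, and it is a graph exactly when $S$ is empty. Finally, the symmetry $(x,y)\mapsto(x+1/2,-y)$ reverses the sign of $H$. It exchanges the outer annuli and makes $T$ even on the central one.
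\end{proof}

Thus there are exactly three shearless orbits off the bifurcation lines. For $\epsilon<\epsilon_c$, the reconnection at $b_2$ has a notable effect: the outer orbits come back as contractible loops, which no longer separate the two ends of the cylinder. All the lines meet at $\epsilon=\epsilon_c$, $b=b_1=b_2=b_3$, the only point of the diagram with no shearless orbit. For $\epsilon=1$, the singular levels are $\pm A\pm\kappa$, so there are again three shearless orbits, except for two at $b=b_1$.

\section{Shearless bifurcations}

\subsection{Collision of twin island chains}

In the cubic normal form \eqref{eq:cubic}, the twin chains exist for $\chi<0$, reconnect at $\chi=-1$ and collide at $\chi=0$. After the collision, the zeros of $P'$ are complex and every orbit is a graph. The period is then no longer convex, and the count requires a different method.

\begin{theorem}\label{th:pitch}
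The function ${}_2F_1(\frac43,\frac53;1;-z)$ has exactly one positive zero $z_*$. Let $\chi_*=1/z_*$. The number of shearless orbits of the flow \eqref{eq:H}, \eqref{eq:cubic} is
\begin{center}
\begin{tabular}{ccccc}
\hline
$\chi<-1$ & $\chi=-1$ & $-1<\chi\le0$ & $0<\chi<\chi_*$ & $\chi\ge\chi_*$\\
\hline
$1$ & $0$ & $1$ & $3$ & $1$\\
\hline
\end{tabular}
\end{center}
They are nondegenerate unless $\chi=\chi_*$. For $0<\chi<\chi_*$, their energies are $0$ and $\pm h_s$, with $0<h_s<\kappa$. For fixed $\kappa$, we have $h_s\to\kappa$ as $\chi\to0^+$, and $h_s\sim C\sqrt{\chi_*-\chi}$ with $C>0$ as $\chi\to\chi_*^-$.
\end{theorem}

The cases $\chi\le0$ follow from Theorem~\ref{th:real} and the remark after it. The cases $\chi>0$ are proved in Appendix~\ref{app:pitch}. Summing the series \eqref{eq:pfaff} gives $z_*\approx5.3$ and $\chi_*\approx0.19$.

The scenario is therefore the following. At the collision, two shearless orbits leave the singular levels $h=\pm\kappa$, in agreement with the local analysis of Ref.~\cite{dullin2005}. They coexist with the central orbit, with no further bifurcation, until the three merge in a pitchfork at $\chi_*$.

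\subsection{Shearless curves of the map}

The counts above concern flows. The next result, proved in Appendix~\ref{app:kam}, transfers both the existence and the uniqueness statements to the map.

\begin{theorem}\label{th:map}
Let $M_t$ be as in \eqref{eq:family}, and let $\mathcal A$ be a compact annulus made of closed orbits of $H$. Suppose that $\mathcal A$ contains $N\ge0$ shearless orbits, all nondegenerate and in its interior. For every $m>0$ there are $t_0>0$ and a set $\mathcal E\subset(0,t_0)$, with $\operatorname{meas}(\mathcal E\cap(0,\delta))=O(\delta^m)$, such that the following holds for $t\in(0,t_0)\setminus\mathcal E$.

The map $M_t$ has exactly $N$ shearless curves in $\mathcal A$ that are homotopic in $\mathcal A$ to the orbits of $H$. They are analytic, have Diophantine rotation numbers, and are $O(t)$-close in the $C^2$ norm to the shearless orbits of $H$. Each is a local extremum of the rotation number.
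\end{theorem}

The theorem can be applied to finitely many annuli at once, by taking the union of the exceptional sets. In the next statement, curves are counted in this sense, on any finite family of disjoint compact annuli that contains the shearless orbits of the flow in its interior. ``Most'' means outside such an exceptional set.

\begin{corollary}
(a) Fix $0<\epsilon\le1$ and $b/a$ off the bifurcation lines of Sec.~3.2. For most small $a$, the BNM has exactly three shearless curves. For $\epsilon<1$, their types are those of Table~\ref{tab}.

(b) Fix one of the resonances \eqref{eq:resonances} and a value $\chi\notin\{-1,\chi_*\}$. For most small $b^{1/3}$, the region $y-y_s=O(b^{1/3})$ contains exactly three shearless curves if $0<\chi<\chi_*$, and exactly one otherwise.

(c) Let $\epsilon=3-2\sqrt2$ and $a=1-\nu b^{2/3}$, with $0<\nu^3<9(1+\epsilon)/(16\pi^2z_*)$. For most small $b^{1/3}$, the BNM has at least nine shearless curves that go around the cylinder.
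\end{corollary}

\begin{proof}
Parts (a) and (b) combine Theorems~\ref{th:real}--\ref{th:map}. In (c), we have $a_0=1$ for all three extrema of $\omega$, and $0<\chi<\chi_*$ for each of them.
\end{proof}

By Eq.~\eqref{eq:chi}, the window in which a shearless curve is split into three is, to leading order in $b$,
\begin{equation}\label{eq:window}
0<1-\frac{a}{a_0}<\left(\frac{9\,\omega_2\,b^2}{16\pi^2z_*}\right)^{1/3}.
\end{equation}
For $\epsilon=0$, this gives the asymptotic form of the boundary observed in Ref.~\cite{wurm2005} near $a=1$. That work finds the boundary at $a\approx0.92$ for the $7/8$ orbits, and reports the birth of the inner $7/8$ chains at the nearby point $a=0.923$, $b\approx0.223$. For $b=0.22$, Eq.~\eqref{eq:window} places the boundary at $a\approx0.92$.

\section{Conclusion}

In this paper, we determined the number of shearless curves of the Biquadratic Nontwist Map in its two near-identity limits. While the zeros of the twist function are real, each pair of adjacent separatrices encloses exactly one shearless orbit. Reconnections change the type of these orbits, and may make them contractible, but their number is restored.

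New shearless curves appear when twin chains collide. We proved that exactly two are created and that they disappear in a single pitchfork, whose position is explicit. For period-one chains, this establishes a link between twin islands and shearless bifurcations of the kind suggested in Ref.~\cite{grime2023}.

The results for the map are asymptotic. They do not count curves in thin neighborhoods of separatrices and centers, or around secondary islands. Nor do they cover the emergence of shearless curves from a large chaotic region, which was seen in Ref.~\cite{grime2023} at finite $a$ and $b$.

\appendix

\section{Analytical results concerning the period function}\label{app:real}

In this appendix, we prove Theorem~\ref{th:real}. Let $\mathbb H$ be the upper half-plane, and set
\[
\mathcal R(v)=\frac1{\sqrt{v(v+2\kappa)}}=\int_0^\infty e^{-\lambda v}e^{-\kappa\lambda}I_0(\kappa\lambda)\,d\lambda ,
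\]
where $I_0$ is the modified Bessel function. Let $G$ be holomorphic in $\mathbb H$ and decay like a negative power of $|w|$. Suppose that it is continuous up to the real axis, except for finitely many inverse square root singularities away from $h\pm\kappa$. The integral of $G(w)/\sqrt{\kappa^2-(w-h)^2}$ along the real axis vanishes, by Cauchy's theorem. The real part of this identity is
\begin{equation}\label{eq:cauchy}
\int_{h-\kappa}^{h+\kappa}\frac{\Re G(w)\,dw}{\sqrt{\kappa^2-(w-h)^2}}
=\int_0^\infty\big[\Im G(h+\kappa+v)-\Im G(h-\kappa-v)\big]\mathcal R(v)\,dv .
\end{equation}

We first need a lemma whose argument is classical in the theory of real-rooted polynomials (see \cite{debruijn1950}).

\begin{lemma}\label{lem:vertical}
If $P(z_1)=P(z_2)$, $\Re z_1=\Re z_2$ and $z_1\ne z_2$, then $z_2=\bar z_1$.
\end{lemma}

\begin{proof}
Let $f$ be a nonconstant real polynomial with only real zeros, and let $c>0$. Then $|f(z+ic)|>|f(z-ic)|$ in $\mathbb H$, so $[f(z+ic)+f(z-ic)]/2$ also has only real zeros. Starting from $P'$, apply this operation with $c=d/2,d/4,d/8,\dots$ We obtain the midpoint Riemann sums of
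\[
\frac1{2d}\int_{-d}^dP'(z+is)\,ds=\frac{P(z+id)-P(z-id)}{2id}.
\]
They all have the same degree and leading coefficient, so the limit has only real zeros. Taking $2d=|z_1-z_2|$ shows that $(z_1+z_2)/2$ is real.
\end{proof}

Call a maximal interval of monotonicity of $P$ a \emph{branch}. Since all critical values are real, the inverse $g$ of $P$ on a branch continues holomorphically to $\mathbb H$, where it takes no real values. If $\sigma$ is the sign of $P'$ on the branch, then $\sigma g$ maps $\mathbb H$ into $\mathbb H$. At infinity, $g'=O(|w|^{-n/(n+1)})$.

Let $y_i$ be a local maximum with value $c_i$, and let $g_-$ and $g_+$ be the inverses on its left and right. For $w>c_i$, the equation $P(\gamma)=w$ has a solution $\gamma_i(w)$ that leaves $y_i$ vertically into $\mathbb H$. It never returns to the real axis, since otherwise the harmonic function $\Im P$ would vanish on the boundary of a bounded region. So $\gamma_i$ is analytic on $(c_i,\infty)$. On that interval, the boundary values of $g_-$ and $g_+$ are $\gamma_i$ and $\bar\gamma_i$. We define
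\[
p_i(u)=\frac{d}{du}\Im\gamma_i(c_i+u),\qquad u>0 .
\]
At a local minimum, the same construction applied to $-P$ defines $p_i(u)=\frac{d}{du}\Im\gamma_i(c_i-u)$. In both cases, $p_i$ is of order $u^{-1/2}$ at $0$.

\begin{lemma}\label{lem:cm}
Each $p_i$ is the Laplace transform of a nonzero positive measure on $(0,\infty)$.
\end{lemma}

\begin{proof}
It suffices to consider a maximum. For $w\in\mathbb H$, the points $g_\pm(w)$ are distinct, and they are not conjugate because $w$ is not real. By Lemma~\ref{lem:vertical}, $\Re(g_+-g_-)$ does not vanish in $\mathbb H$. It is positive for real $w$ slightly below $c_i$, hence throughout $\mathbb H$.

So $\varphi=i(g_+-g_-)/2$ maps $\mathbb H$ into $\mathbb H$. It is $o(|w|)$ at infinity, and it equals the real function $\Im\gamma_i$ on $(c_i,\infty)$. By the Nevanlinna representation \cite{schilling2012}, such a function has $\varphi'(w)=\int(w-v)^{-2}d\rho(v)$, where $\rho$ is a nonzero positive measure on $(-\infty,c_i]$. The lemma follows from $x^{-2}=\int_0^\infty\lambda e^{-\lambda x}d\lambda$.
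\end{proof}

Now fix a closed orbit, and let $G=\sum\sigma g'$, where the sum is over the branches that meet $J$. Take $w\in(h-\kappa,h+\kappa)$. A branch whose range contains $w$ contributes $1/|P'|$ to $\Re G(w)$. If $w$ lies beyond an end $c_i$ of the range, then $y_i\in J$, so both branches adjacent to $y_i$ are in the sum. Their contributions $\pm\Re\gamma_i'(w)$ cancel. Therefore, the left side of Eq.~\eqref{eq:cauchy} is $\pi T(h)$.

The range of every branch in the sum meets $(h-\kappa,h+\kappa)$. So only maxima contribute to $\Im G$ for $w>h+\kappa$, with the terms $p_i(w-c_i)$, $w>c_i$. Only minima contribute for $w<h-\kappa$, with the terms $-p_i(c_i-w)$, $w<c_i$. We obtain
\begin{equation}\label{eq:sum}
\pi T(h)=\sum_i n_i\,\Phi_i(h).
\end{equation}
Here $n_i\in\{0,1,2\}$ is the number of branches in the sum that end at $y_i$, and, with $d=|h-h_i|$,
\[
\Phi_i(h)=\int_0^\infty p_i(u+d)\,\mathcal R(u)\,du\quad\text{if }y_i\in J,\qquad
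\Phi_i(h)=\int_0^\infty p_i(u)\,\mathcal R(u+d)\,du\quad\text{if }y_i\notin J.
\]
If $n_i\neq0$, then $d\ne0$, since otherwise the orbit would run into a saddle. The $n_i$ and the signs of the corresponding $h-h_i$ are constant along an annulus.

By Lemma~\ref{lem:cm}, each $\Phi_i$ is the Laplace transform in $d$ of a nonzero positive measure on $(0,\infty)$. Hence it is strictly decreasing in $d$, and its second derivative is positive and log-convex. It follows that $T''$ is positive and log-convex.

If both ends of the annulus are separatrices, $T$ tends to infinity at both, so it has exactly one critical point. If the energy interval is unbounded, all the $h_i$ with $n_i\ne0$ lie on one side of it, so $T'\ne0$. The same is true if one end is a center. For instance, for the center at a minimum $y_i$, with energy $c_i-\kappa$, the relevant saddle energies are $c_i+\kappa$ and $c_{i\pm1}-\kappa$, which are all larger.

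Every closed orbit disconnects the cylinder, so the annuli are the edges of a tree. Its vertices are the separatrices, the centers and the two ends of the cylinder. Removing the centers and the ends leaves a tree whose edges are the annuli with a shearless orbit. A tree has one edge fewer than it has vertices, which proves Theorem~\ref{th:real}.

It remains to consider $\epsilon=1$ and $\mu=0$, where $P$ is increasing. On a bounded interval between singular levels, $T''$ is the limit of the positive log-convex functions obtained as $\epsilon\uparrow1$ or $\mu\uparrow0$. So it is either positive or identically zero. The second case is excluded because $T\to\infty$ at both ends. On the two unbounded intervals, $T=\int_0^1dx/P'(y)$ has a nonzero derivative, because $P'$ is strictly monotonic beyond its extreme zeros.

\section{Analytical results concerning the pitchfork}\label{app:pitch}

In this appendix, we prove Theorem~\ref{th:pitch} for $\chi>0$. Setting $Y=2\sqrt\mu\sinh(s/3)$ gives $P=\frac23\mu^{3/2}\sinh s$ and $\mu/P'=\cosh(s/3)/\cosh s$. We measure energies in units of $\frac23\mu^{3/2}$, so that $\kappa$ becomes $\beta=\chi^{-1/2}$. Up to the factor $1/\mu$, the period is
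\begin{equation}\label{eq:Tcubic}
T(h,\beta)=\int_0^1f(h+\beta\cos2\pi x)\,dx,\qquad
f(w)=\frac{\cosh(s/3)}{\cosh s}={}_2F_1\big(\tfrac13,\tfrac23;\tfrac12;-w^2\big),
\end{equation}
where $w=\sinh s$. The hypergeometric identities used here can be found in \cite{dlmf}.

The function $T$ is analytic and even in $h$ and $\beta$. So we can write $T_h=-\frac89hF$, where $F$ is an analytic function of $(h^2,\beta^2)$ on the closed quadrant. The shearless orbits are $h=0$ and the zeros of $F$. Integrating the series of $f$ term by term, we find near the origin
\begin{equation}\label{eq:F4}
F=\sum_{j,l\ge0}\frac{(\frac43)_{j+l}(\frac53)_{j+l}}{(\frac32)_j\,(1)_l\;j!\,l!}\,U^jW^l,\qquad U=-h^2,\quad W=-\beta^2 .
\end{equation}
This is an Appell function $F_4$. We first locate its zeros on the boundary of a large triangle, and then use its differential equations inside.

\subsection{Zeros on the boundary}

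Since $f'<0$ for $w>0$, we have $F>0$ for $h\ge\beta$. On the axis $h=0$, Pfaff's transformation gives, with $z=\beta^2$,
\begin{equation}\label{eq:pfaff}
F={}_2F_1\big(\tfrac43,\tfrac53;1;-z\big)=(1+z)^{-4/3}\,{}_2F_1\Big(\tfrac43,-\tfrac23;1;\frac{z}{1+z}\Big).
\end{equation}
In the last series, all coefficients after the constant term are negative. Its value at argument $1$ is $\Gamma(\frac13)/[\Gamma(-\frac13)\Gamma(\frac53)]<0$. So there is a unique zero $z_*>0$. It is simple, and $F<0$ on the axis beyond it.

\begin{lemma}\label{lem:large}
For large $\beta$, the function $F$ has exactly one zero with $0\le h\le\beta$. This zero is simple in $h$, and $\beta-h$ stays bounded.
\end{lemma}

\begin{proof}
The signs at $h=0$ and $h=\beta$ give at least one zero. Consider
\[
G=\frac{2\sinh[(s-i\pi/2)/3]}{\sinh(s-i\pi/2)} .
\]
It is holomorphic for $0<\Im s<\pi$ and even in $s-i\pi/2$. So it is a holomorphic function of $w=i\cosh(s-i\pi/2)$ in $\mathbb H$, of size $O(|w|^{-2/3})$. On the real axis, $G=f+i\psi$, with the odd function $\psi=\sqrt3\sinh(s/3)/\cosh s$. Using Eq.~\eqref{eq:cauchy} with $\kappa=\beta$ and differentiating, we get
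\begin{equation}\label{eq:Th}
\pi T_h=\int_0^\infty\big[\psi'(\beta+h+v)-\psi'(\beta-h+v)\big]\frac{dv}{\sqrt{v(v+2\beta)}} .
\end{equation}
At $+\infty$, $\psi$ has a Puiseux expansion that starts with a positive multiple of $w^{-2/3}$. So $\psi'<0<\psi''$ on some interval $[w_0,\infty)$, and Eq.~\eqref{eq:Th} gives $T_h>0$ for $0<h\le\beta-w_0$.

For $\rho=\beta-h\in[0,w_0]$, dominated convergence shows that, as $\beta\to\infty$,
\[
-\pi\sqrt{2\beta}\;T_h\longrightarrow V(\rho)=\int_0^\infty\psi'(\rho+v)\,v^{-1/2}dv\qquad\text{in }C^1[0,w_0].
\]
The function $V$ is negative for $\rho\ge w_0$, so it is not identically zero. It suffices to show that $V$ has at most one zero on $[0,\infty)$ and that this zero is simple.

We have $(1+w^2)\psi''+3w\psi'+\frac89\psi=0$, hence $(1+w^2)\psi'''+5w\psi''+\frac{35}9\psi'=0$. Put $w=\rho+v$, multiply by $v^{-1/2}$ and integrate by parts. The result is
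\[
(1+\rho^2)V''+4\rho V'+\tfrac{77}{36}V=0 ,
\]
so the zeros of $V$ are simple. The function $\zeta(s)=(\cosh s)^{3/2}\,V(\sinh s)$ satisfies
\[
\zeta''+\Big(\frac{3}{4\cosh^2s}-\frac19\Big)\zeta=0 .
\]
On the other hand, $\tanh s$ solves $\zeta''+2\zeta/\cosh^2s=0$ and has no zero for $s>0$. By Sturm's comparison theorem, $V$ cannot have two zeros on $[0,\infty)$.
\end{proof}

\subsection{Differential equations}

Let $\vartheta=U\partial_U+W\partial_W$. The recurrences for the coefficients in \eqref{eq:F4} give
\begin{equation}\label{eq:appell}
UF_{UU}+\tfrac32F_U=WF_{WW}+F_W=(\vartheta+\tfrac43)(\vartheta+\tfrac53)F=:E .
\end{equation}
These equations hold on the whole quadrant by analytic continuation. We use Bailey's coordinates \cite{bailey1935},
\[
h^2=p(1+q),\qquad \beta^2=q(1+p),\qquad p,q\ge0 .
\]
They are global, since $p=\sinh^2u$ and $q=\sinh^2v$ give $h\pm\beta=\sinh(u\pm v)$. The region $h\le\beta$ is $p\le q$. With $D=1+p+q$, the chain rule gives
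\begin{equation}\label{eq:chain}
DF_U=qF_q-(1+p)F_p,\qquad DF_W=pF_p-(1+q)F_q,
\end{equation}
and
\[
p(1+p)F_{pp}-E=-(1+q)UF_{UU}+qWF_{WW}-4\vartheta F-\tfrac{20}9F .
\]
We eliminate $F_{UU}$ and $F_{WW}$ with Eq.~\eqref{eq:appell}, and do the same for $F_{qq}$. This yields
\begin{subequations}\label{eq:parabolic}
\begin{align}
p(1+p)F_{pp}+(\tfrac32+4p)F_p+\tfrac{20}9F&=\frac{3q}{2D}\big[pF_p-(1+q)F_q\big],\label{eq:Pp}\\
q(1+q)F_{qq}+(1+4q)F_q+\tfrac{20}9F&=\frac{3p}{2D}\big[qF_q-(1+p)F_p\big].\label{eq:Pq}
\end{align}
\end{subequations}
Each equation is parabolic, and their sum is elliptic for $p,q>0$.

\subsection{The zero set}

Fix $\beta_0$ large, and let $\Delta$ be the region $0\le h\le\beta\le\beta_0$ in the $(p,q)$ plane. We have shown that $F$ has exactly two zeros on $\partial\Delta$. One is $(p,q)=(0,z_*)$ and the other lies on $\beta=\beta_0$. Both are simple along the boundary. They divide $\partial\Delta$ into an arc where $F>0$ and an arc where $F<0$.

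\emph{Every component of $\{F\ne0\}$ in $\Delta$ meets $\partial\Delta$.} Otherwise, $q^4|F|$ would attain a positive maximum on that component at an interior point. There $F_p=0$, $qF_q=-4F$ and $F_{pp}/F\le0$. But Eq.~\eqref{eq:Pp} and $p\le q$ give
\[
p(1+p)\frac{F_{pp}}F=\frac{6(1+q)}D-\frac{20}9\ge3-\frac{20}9>0 ,
\]
a contradiction. Consequently, the sets $\{F>0\}$ and $\{F<0\}$ are both connected in $\Delta$.

\emph{The gradient of $F$ does not vanish at any zero.} Suppose it does, necessarily at an interior point. The lowest Taylor term of $F$ at that point has degree at least two. It is annihilated by the principal part of the elliptic equation, frozen at the point, so it is harmonic after a rescaling of the axes. Hence four short segments issue from the point on which $F$ has the signs $+,-,+,-$, in cyclic order. Joining the two positive segments inside $\{F>0\}$ gives a Jordan curve that separates the two negative ones. This contradicts the connectedness of $\{F<0\}$.

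The zero set is thus a smooth curve. It has no closed component, since one would enclose a component of $\{F\neq0\}$. So it is a single arc joining the two boundary zeros. We parametrize it by $(\dot p,\dot q)=(-F_q,F_p)$, starting from $(0,z_*)$. At that point $F_q<0$, and Eq.~\eqref{eq:Pp} gives $F_p=-qF_q>0$.

\emph{The inequalities $F_p>0>F_q$ hold along the whole arc.} At a point of the arc where $F_p=0$, Eq.~\eqref{eq:Pp} gives
\[
\dot F_p=-F_{pp}F_q=\frac{3q(1+q)}{2Dp(1+p)}F_q^2>0 .
\]
So $F_p$ cannot reach zero from above. At a point where $F_q=0$, Eq.~\eqref{eq:Pq} gives
\[
\dot F_q=F_{qq}F_p=-\frac{3p(1+p)}{2Dq(1+q)}F_p^2<0 .
\]
So $F_q$ cannot reach zero from below.

It follows that $p$ and $q$, and with them $h^2$ and $\beta^2$, have positive derivatives along the arc. Moreover, $F_U<0$ on the arc, by Eq.~\eqref{eq:chain}. Since $\beta_0$ is arbitrarily large, $F$ has no zero with $h>0$ for $\beta^2\le z_*$, and exactly one for $\beta^2>z_*$. That zero is simple, and its square is asymptotic to a positive multiple of $\beta^2-z_*$ near the threshold. By Lemma~\ref{lem:large}, $h/\beta\to1$ as $\beta\to\infty$. Finally, $T_{hh}=-\frac89F$ at $h=0$, and this vanishes only for $\beta^2=z_*$. Recalling that $\beta^2=1/\chi$, we obtain Theorem~\ref{th:pitch}.

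\section{Analytical results concerning the map}\label{app:kam}

In this appendix, we prove Theorem~\ref{th:map}. We use the Newton scheme of Ref.~\cite{llave2005} with translation parameters, and find shearless curves from the critical points of a translation, as in Ref.~\cite{gonzalez2014}. We give the argument because we need estimates that are uniform as the map tends to the identity.

Fix an integer $r\ge m+k+1$. We consider $t\in[\delta,2\delta]$ with $\delta$ small, and set $\gamma=\delta^r$. Let $\mathcal D$ be the set of $\alpha\in[0,1]$ such that $|n\alpha-l|\ge\gamma/n^2$ for all integers $n\ge1$ and $l$. Its complement in $[0,1]$ has measure $O(\gamma)$.

The map $M_t$ is the composition of the time-$t^k$ flows of $-\kappa\cos2\pi x$ and $P_t(y)$. Truncating the Baker--Campbell--Hausdorff series gives an analytic Hamiltonian $H+O(t)$ whose time-$t^k$ flow differs from $M_t$ by $O(t^{5r})$ on compact complex sets. We take its action-angle variables on a slightly enlarged annulus; they are analytic in $t$. The map becomes
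\begin{equation}\label{eq:normal}
\mathcal F(\theta,I)=\big(\theta+t^k\Omega(I,t),\,I\big)+O(t^{5r}),\qquad \Omega(I,0)=1/T .
\end{equation}
This holds on a fixed complex domain, including small complex $t$. The map $\mathcal F$ preserves area and the integrals $\oint I\,d\theta$. The shearless orbits correspond to nondegenerate critical points $I_*$ of $\Omega(\cdot,0)$.

\subsection{Translated curves}

We consider functions of $(\theta,c,t,\alpha)$ that are holomorphic for $|\Im\theta|<\rho$, for $c$ in a small fixed disc around $I_*$ and for $|t|<4\delta$, and Lipschitz in $\alpha\in\mathcal D$. The norm $\|\cdot\|_\rho$ is the supremum plus $\gamma$ times the Lipschitz constant. A prime denotes $\partial_\theta$, the subscript $+$ denotes the shift $\theta\mapsto\theta+\alpha$, and $\langle\cdot\rangle$ is the mean in $\theta$. Let $\mathcal Sf$ be the zero-mean solution of $\xi-\xi_+=f-\langle f\rangle$. Fourier series give
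\begin{equation}\label{eq:cohom}
\|f'\|_{\rho-\sigma}+\|f_+\|_{\rho-\sigma}+\gamma\|\mathcal Sf\|_{\rho-\sigma}\le C\sigma^{-6}\|f\|_\rho .
\end{equation}

\begin{lemma}\label{lem:kam}
For a fixed small $\rho$ and all small $\delta$, there are $K(\theta,c,t,\alpha)$ and $\lambda(c,t,\alpha)$, real for real arguments and with $K-(\theta,c)$ periodic in $\theta$, such that
\[
\mathcal F\circ K+(\lambda,0)=K_+,\qquad
\|K-(\theta,c)\|_{\rho/2}+\|\lambda-\alpha+t^k\Omega(c,t)\|=O(\gamma^3).
\]
\end{lemma}

\begin{proof}
We add a second translation and consider the error $e=\mathcal F\circ K+(\lambda,\tilde\lambda)-K_+$. The starting point $K=(\theta,c)$, $\lambda=\alpha-t^k\Omega(c,t)$, $\tilde\lambda=0$ has $\|e\|_\rho=O(\gamma^5)$.

Suppose that, on a strip of width $\rho'\geq\rho/2$, the function $K-(\theta,c)$ and its first two $\theta$-derivatives have norm at most $\gamma^2$. Let $L=K'$, $L^\perp=(0,1/K_1')$, and let $\mathcal B$ be the matrix with columns $L$ and $L^\perp$, so that $\det\mathcal B=1$. From $D\mathcal F\,L=L_++e'$ and $\det D\mathcal F=1$, we get
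\[
D\mathcal F\,\mathcal B=\mathcal B_+\begin{pmatrix}1&\tau\\0&1\end{pmatrix}+\mathcal N,\qquad
\mathcal N=\big(e',\ -\det(e',D\mathcal F\,L^\perp)\,L^\perp_+\big),
\]
where $\tau$ has bounded norm. We correct $K$ by $\mathcal B\xi$ and the translations by $(\Delta\lambda,\Delta\tilde\lambda)$, where
\begin{align*}
\xi_2-\xi_{2+}&=K_{2+}'(e_1+\Delta\lambda)-K_{1+}'(e_2+\Delta\tilde\lambda),\\
\xi_1-\xi_{1+}&=-\tau\xi_2-(e_1+\Delta\lambda)/K_{1+}' .
\end{align*}
Since $\langle K_2'\rangle=0$ and $\langle K_1'\rangle=1$, the first right side has zero mean for $\Delta\tilde\lambda=\langle K_{2+}'e_1-K_{1+}'e_2\rangle$. We take $\xi_2$ with zero mean. In the mean of the second right side, the coefficient of $-\Delta\lambda$ is
\[
\langle1/K_{1+}'\rangle+\langle\tau\,\mathcal SK_{2+}'\rangle=1+O(\gamma),
\]
by Eq.~\eqref{eq:cohom} on a fixed narrower strip. This determines $\Delta\lambda$, and then $\xi_1$ with zero mean.

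The new error is $\mathcal N\xi$ plus the quadratic Taylor remainder of $\mathcal F$. Therefore, on the strip of width $\rho'-\sigma$ and for a fixed exponent $d$, the corrections and their first two derivatives are bounded by $C\gamma^{-2}\sigma^{-d}\|e\|_{\rho'}$. The new error is bounded by $C\gamma^{-4}\sigma^{-d}\|e\|^2_{\rho'}$.

Take $\sigma=2^{-n-2}\rho$ at step $n=0,1,\dots$ The numbers $\varepsilon_n=\gamma^{-4}\|e_n\|$ satisfy $\varepsilon_{n+1}\le C^{n+1}\varepsilon_n^2$, with $\varepsilon_0=O(\gamma)$. So the scheme converges. The corrections add up to $O(\gamma^3)$, which also preserves the inductive hypothesis. For real parameters, $\mathcal F\circ K$ and $K$ have the same $\oint I\,d\theta$. Hence $\tilde\lambda=0$ for real parameters, and by analyticity for all parameters.
\end{proof}

\subsection{Existence}

Let $t\in[\delta/2,3\delta]$, and let $c$ range over a small fixed real interval around $I_*$. By Lemma~\ref{lem:kam} and Cauchy's estimates, $\lambda_{cc}$ has a constant sign and is of order $\delta^k$. So $\lambda$ has a unique critical point $c_*(t,\alpha)=I_*+O(\delta)$. With $\Omega_*=\Omega(I_*,0)>0$, the extreme value $\Lambda(t,\alpha)=\lambda(c_*,t,\alpha)$ satisfies
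\[
\Lambda=\alpha-t^k\big(\Omega_*+o(1)\big),\qquad \Lambda_t=-kt^{k-1}\big(\Omega_*+o(1)\big),
\]
and it is Lipschitz in $\alpha$ with constant $1+O(\gamma^2)$.

Thus, for $\alpha\in\mathcal D$ between $\Omega_*(0.6\,\delta)^k$ and $\Omega_*(2.8\,\delta)^k$, the equation $\Lambda=0$ has a unique solution $t(\alpha)$. Its Lipschitz constant is $O(\delta^{1-k})$. Extend $t(\alpha)$ linearly across the gaps of $\mathcal D$. The extension covers $[\delta,2\delta]$, and the gaps have an image of measure $O(\gamma\delta^{1-k})=O(\delta^m)$. We let $\mathcal E$ be the union of these images over all the critical points $I_*$ and all dyadic $\delta$.

For $t\notin\mathcal E$, there is then an $\alpha\in\mathcal D$ for which $\lambda(c)$ has a double zero at $c_*$. The map $\mathcal W(\theta,c)=K(\theta,c,t,\alpha)$ is a change of coordinates, $O(\gamma^3)$-close to the identity in $C^2$. By Lemma~\ref{lem:kam}, the map $\mathcal G=\mathcal W^{-1}\mathcal F\mathcal W$ has the form
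\begin{equation}\label{eq:G}
\mathcal G(\theta,c)=(\theta+\alpha,c)-\lambda(c)\,\mathcal V(\theta,c),\qquad \mathcal V=(1,0)+O(\gamma^3)\ \text{ in }C^1 .
\end{equation}
The circle $c=c_*$ is invariant and $D\mathcal G$ is the identity on it, so it is a shearless curve. It is $O(t)$-close to the corresponding orbit of $H$. It is a local extremum of the rotation number, because $\lambda$ has the same sign on both sides of $c_*$. Moreover, $|\lambda|\le C|\lambda_c|$, so Eq.~\eqref{eq:G} shows that the twist $\partial_c\mathcal G_1$ is nonzero for $c\ne c_*$.

\subsection{Uniqueness}

We join the $N$ changes of coordinates to the identity, using fixed cutoff functions of $c$. Away from the points $I_*$, the twist is $t^k\Omega_I+O(\gamma^3)$, which does not vanish. We obtain coordinates on the whole annulus in which $D\mathcal G$ is close to the identity and the twist vanishes only on the $N$ curves already found.

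Suppose that $\Gamma$ is another shearless curve, homotopic to the orbits of $H$. An invariant circle with an irrational rotation is the closure of any of its orbits, so $\Gamma$ is disjoint from those $N$ curves. The twist therefore has a constant sign on $\Gamma$. Orienting angles suitably, $D\mathcal G$ turns the vertical direction by at least some $\eta>0$ at every point of $\Gamma$.

The tangent field of $\Gamma$ and the transverse field $Z$ are both invariant. So a constant combination of them is an invariant, nowhere zero field that is vertical at $\theta=0$. It has winding number zero, like the tangent field of any embedded curve that goes around the annulus. Its angle from the vertical is thus a continuous periodic function $\phi(\theta)$, with $\phi(0)=0$.

The difference $\phi(\theta+\alpha)-\phi(\theta)$ equals the small angle by which $D\mathcal G$ turns the field, plus a constant multiple of $2\pi$. That multiple is zero, because the difference has zero mean. Since $D\mathcal G$ preserves the order of angles, $\phi(\theta)\ge0$ implies $\phi(\theta+\alpha)\ge\eta$. Hence $\phi(n\alpha)\ge\eta$ for all $n\ge1$. This is impossible, because $n\alpha$ accumulates at $0$ mod 1. Theorem~\ref{th:map} follows.

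\end{document}
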